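\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{rem*}{Remark}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\per}{\mathrm{per}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dv}{div}

\title[A short proof of locally-periodic two-scale compactness]{A short proof of compactness for locally-periodic two-scale convergence, with an application to plywood structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of Ptashnyk's two main theorems on locally-periodic two-scale convergence: the compactness of bounded sequences in $L^2(\Omega)$, and the form $\nabla u+\nabla_y u_1$ of the limit of the gradients for bounded sequences in $H^1(\Omega)$. The analysis rests on one explicit test function, a plane wave multiplied by the truncated distance to the boundary of a patch of periodicity. Integration by parts against this function, together with Bessel's inequality, gives both theorems, and $u_1$ is obtained as an explicit Fourier series. The matrix describing the periodicity cell need only be continuous. The same test function yields the macroscopic equations of linear elasticity for a locally-periodic plywood structure.
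\end{abstract}

\maketitle

\section{Introduction}

In fibrous tissues, in exoskeletons and in a number of engineered composites, the orientation or the spacing of the microstructure drifts from place to place. A locally-periodic model describes such a material by two small lengths. The body is divided into patches of size $\ve^r$, with $0<r<1$, and each patch carries its own periodic structure with period of order $\ve$. The lattices of neighbouring patches have almost the same shape, but they need not match along the interface. The analysis of such media therefore has to control the interfaces, whose total area grows like $\ve^{-r}$.

Locally-periodic media were homogenized by Briane, \cite{Briane93, Briane94}, using $H$-convergence, and the partition into cubes used below goes back to his work. Other treatments of non-periodic oscillations are the $\theta$--$2$ convergence of Alexandre, \cite{Alexandre}, and the scale convergence of Mascarenhas and Toader, \cite{MT}. Ptashnyk, \cite{P13}, extended the two-scale convergence of Nguetseng and Allaire, \cite{Nguetseng, Allaire}, to cells $Y_x=D_xY$ that vary with the macroscopic point. Her two central results, restated here as Theorems~\ref{thm:L2} and~\ref{thm:H1}, have since been applied to elasticity with residual stress, \cite{Seguin}, and to plant tissues, \cite{P26}.

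We know of two earlier approaches to these results. The proof in \cite{P13} first establishes a mean value property by counting the cells in each patch, and then obtains the limit by duality. Gradients are tested with solenoidal fields, cut off smoothly on a third scale $\ve^\rho$, where $r<\rho<1$. The divergence created by the cut-off is shown to be small in $(H^1(\Omega))'$ by solving a chain of periodic Poisson problems, whose length is of order $1/(1-\rho)$. The Helmholtz decomposition completes the argument. The second approach, \cite{P15}, develops a locally-periodic unfolding operator and a macro--micro decomposition of Sobolev functions. It also covers exponents $p\ne2$ and perforated domains, which we do not consider.

In this article both theorems are derived from a single construction, see Lemma~\ref{lem:wave}. On each patch a plane wave multiplied by its wave vector is the gradient of a function of size $\ve$. We cut off this potential rather than the field. Since the potential is of size $\ve$, cutting it off in a layer of width $\ve$ leaves its gradient bounded, and the layers have total volume $O(\ve^{1-r})$. The resulting function $w^\ve$ belongs to $H^1_0(\Omega)$ and can be inserted in the identities
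\begin{equation}\label{eq:parts}
\int_\Omega v\,\nabla w\,dx=-\int_\Omega w\,\nabla v\,dx,
\qquad
\int_\Omega(\partial_jw\,\partial_lv-\partial_lw\,\partial_jv)\,dx=0 .
\end{equation}
These hold for $v\in H^1(\Omega)$ and $w\in C_0^\infty(\Omega)$ by the definition of weak derivatives, and for $w\in H^1_0(\Omega)$ by density. The first identity shows that different waves are asymptotically orthogonal, so that compactness follows from Bessel's inequality. The second shows that each Fourier coefficient of the limit of the gradients is parallel to its wave vector, which determines $u_1$. No counting of cells, third scale, auxiliary boundary value problem, unfolding operator or Helmholtz decomposition is needed, and the argument is the same for every $r\in(0,1)$.

The individual ideas have precedents. For periodic media, Fourier analysis was used to prove two-scale compactness by Wellander, \cite{Wellander}, and a two-scale div--curl lemma by Visintin, \cite{Visintin}. The description of periodic gradient fields by their Fourier coefficients is classical, \cite[Chapter 1]{JKO}, and has a quasi-periodic counterpart, \cite{FFV}. The second identity in \eqref{eq:parts} is the basic cancellation of compensated compactness, \cite{Murat}, where cutting off potentials is a familiar device. Finally, $w^\ve$ is a Lipschitz variant of the test functions $\ve\mathcal L^\ve_\rho\psi$ of \cite{P13}. Our contribution is to show that these functions, taken one frequency at a time, suffice for the entire proof.

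Section~\ref{sec:main} contains the main theorems and their proofs, and can be read independently of the other sections. As an illustration, in Section~\ref{sec:hom} we recover the macroscopic equations of \cite{P13} for the locally-periodic plywood structure described in Section~\ref{sec:model}.

\section{Description of the plywood structure}\label{sec:model}

A plywood structure is a stack of slabs, each reinforced by parallel fibres, with the direction of the fibres turning from slab to slab. We recall the model of \cite{P13}. Fix $0<a<1/2$, and let $\tilde\eta$ be the $\Z^3$-periodic function which on $[0,1]^3$ is the characteristic function of the cylinder $(z_2-\frac12)^2+(z_3-\frac12)^2\le a^2$. The stiffness of the reference cell is
\[
\tilde A(z)=E_1\tilde\eta(z)+E_2\big(1-\tilde\eta(z)\big).
\]
The constant tensors $E_1$ and $E_2$ have the major and minor symmetries of linear elasticity and satisfy $E_m\zeta:\zeta\ge\alpha|\zeta|^2$ for all symmetric matrices $\zeta$, with some $\alpha>0$.

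Let $Q(t)$ be the rotation about the $x_3$-axis through the angle $\gamma(t)$, where $\gamma\in C(\R)$. For $m\in\Z$ choose $t_m^\ve\in((m-1)\ve^r,m\ve^r)$ and put
\[
E^\ve(x)=\tilde A\big(Q(t_m^\ve)^{-1}x/\ve\big)\qquad\text{for }(m-1)\ve^r<x_3<m\ve^r .
\]
Given a bounded domain $\Omega\subset\R^3$, a load $G\in L^2(\Omega)^3$ and boundary data $g\in H^1(\Omega)^3$, the displacement is the weak solution of
\begin{equation}\label{eq:micro}
-\dv(E^\ve\nabla^su^\ve)=G\quad\text{in }\Omega,\qquad u^\ve-g\in H^1_0(\Omega)^3,
\end{equation}
where $\nabla^su=\sym\nabla u$ is the symmetric part of the gradient.

\section{Two-scale convergence for locally-periodic microstructures}\label{sec:main}

We begin with the function spaces. Let $\Omega\subset\R^d$ be bounded and open, let $Y=[0,1]^d$, and let $x\mapsto D_x$ be a continuous map from $\R^d$ to the invertible real $d\times d$ matrices. This includes the setting of \cite{P13}, where $\Omega$, $D$ and $D^{-1}$ are Lipschitz. The cell at the point $x$ is $Y_x=D_xY$. Functions of $y\in Y_x$ and functions of $z\in Y$ are identified by
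\[
\psi(x,y)=\tilde\psi(x,D_x^{-1}y).
\]
The spaces $L^2(\Omega;C_\per(Y_x))$, $L^2(\Omega;L^2(Y_x))$ and $L^2(\Omega;H^1_\per(Y_x))$ consist of those $\psi$ for which $\tilde\psi$ lies in the corresponding space with $Y$ in place of $Y_x$. Under this identification the average over $Y_x$ becomes the integral over $Y$, and $\nabla_y$ becomes $D_x^{-T}\nabla_z$. Functions are allowed to take complex values, and the dot product involves no conjugation.

Fix $0<r<1$ and let $\ve\in(0,1]$ run through a sequence tending to zero. For each $\ve$, let $\Omega_1^\ve,\dots,\Omega_{N_\ve}^\ve$ be disjoint open cubes of side $\ve^r$, each meeting $\Omega$, whose closures cover $\Omega$. All these cubes lie in one compact set $K$. Choose arbitrary points $x_n^\ve\in\Omega_n^\ve$ and $\tilde x_n^\ve\in\R^d$, and define the phase $\theta^\ve$ almost everywhere in $\Omega$ by
\[
\theta^\ve(x)=\frac{D_{x_n^\ve}^{-1}(x-\tilde x_n^\ve)}{\ve}\qquad\text{for }x\in\Omega_n^\ve .
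\]
The locally-periodic approximation of $\psi\in L^2(\Omega;C_\per(Y_x))$ is $\mathcal L^\ve\psi(x)=\tilde\psi(x,\theta^\ve(x))$. It is measurable, since $\tilde\psi$ is measurable in $x$ and continuous in $z$. The pointwise bound $|\mathcal L^\ve\psi(x)|\le\sup_z|\tilde\psi(x,z)|$ gives
\begin{equation}\label{eq:bound}
\|\mathcal L^\ve\psi\|_{L^2(\Omega)}\le\|\tilde\psi\|_{L^2(\Omega;C_\per(Y))}.
\end{equation}

\begin{definition}[\cite{P13}]\label{def:lts}
A sequence $\{v^\ve\}\subset L^2(\Omega)$ converges locally-periodic two-scale (l-t-s) to $v\in L^2(\Omega;L^2(Y_x))$ if every $\psi\in L^2(\Omega;C_\per(Y_x))$ satisfies
\begin{equation}\label{eq:lts}
\lim_{\ve\to0}\int_\Omega v^\ve\,\mathcal L^\ve\psi\,dx
=\int_\Omega\frac1{|Y_x|}\int_{Y_x}v\,\psi\,dy\,dx
=\int_\Omega\int_Y\tilde v\,\tilde\psi\,dz\,dx .
\end{equation}
For vector and matrix fields the convergence is understood componentwise.
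\end{definition}

The following are the two main theorems of \cite{P13}.

\begin{theorem}\label{thm:L2}
Every bounded sequence in $L^2(\Omega)$ has a subsequence that converges l-t-s to an element of $L^2(\Omega;L^2(Y_x))$.
\end{theorem}

\begin{theorem}\label{thm:H1}
Suppose that $u^\ve\wto u$ weakly in $H^1(\Omega)$. Then
\begin{itemize}
\item[$\circ$] the whole sequence $\{u^\ve\}$ converges l-t-s to $u$;
\item[$\circ$] along a subsequence, $\{\nabla u^\ve\}$ converges l-t-s to $\nabla u+\nabla_yu_1$, for some function $u_1\in L^2(\Omega;H^1_\per(Y_x)/\R)$.
\end{itemize}
\end{theorem}

Both proofs use the waves and wave vectors
\[
e_k(z)=\exp(2\pi i\,k\cdot z),\qquad e_k^\ve(x)=e_k(\theta^\ve(x)),\qquad q_k(x)=2\pi D_x^{-T}k,\qquad k\in\Z^d .
\]
Each $q_k$ is uniformly continuous on $K$, and there is a constant $C_0$, independent of $k$, such that
\begin{equation}\label{eq:q}
C_0^{-1}|k|\le|q_k(x)|\le C_0|k|\qquad\text{for }x\in K .
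\end{equation}
The first lemma is the only place where the geometry of the partition enters.

\begin{lemma}\label{lem:wave}
Let $k\in\Z^d\setminus\{0\}$. For each $\varphi\in C_0^\infty(\Omega)$ there are $w^\ve\in H^1_0(\Omega)$ such that
\begin{equation}\label{eq:w}
w^\ve\to0\quad\text{and}\quad\nabla w^\ve-\varphi\,q_k\,e_k^\ve\to0\qquad\text{strongly in }L^2(\Omega).
\end{equation}
Moreover, every bounded sequence $\{v^\ve\}$ in $H^1(\Omega)$ satisfies
\begin{equation}\label{eq:RL}
v^\ve e_k^\ve\wto0\qquad\text{weakly in }L^2(\Omega).
\end{equation}
\end{lemma}

\begin{proof}
Put $\delta_n(x)=\min\{\ve,\dist(x,\R^d\setminus\Omega_n^\ve)\}$ and
\[
h^\ve(x)=-i\sum_{n=1}^{N_\ve}\delta_n(x)\,e_k\Big(\frac{D_{x_n^\ve}^{-1}(x-\tilde x_n^\ve)}{\ve}\Big).
\]
The $n$-th term is Lipschitz on $\R^d$ and vanishes outside $\Omega_n^\ve$. Hence $h^\ve$ is Lipschitz, $|h^\ve|\le\ve$, and
\[
\nabla h^\ve=\Big(\frac{\delta_n}{\ve}\,q_k(x_n^\ve)-i\nabla\delta_n\Big)e_k^\ve\qquad\text{a.e. in }\Omega_n^\ve .
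\]
Since $0\le\delta_n\le\ve$ and $|\nabla\delta_n|\le1$, the difference $\nabla h^\ve-q_ke_k^\ve$ is bounded independently of $\ve$. At points $x\in\Omega_n^\ve$ with $\dist(x,\partial\Omega_n^\ve)>\ve$ it equals $(q_k(x_n^\ve)-q_k(x))e_k^\ve$, which tends to zero uniformly in $n$ and $x$. The remaining points occupy a fraction at most $2d\ve^{1-r}$ of each cube, so their total volume is at most $2d\ve^{1-r}|K|\to0$. Thus $\nabla h^\ve-q_ke_k^\ve\to0$ in $L^2(\Omega)$, and $w^\ve=\varphi h^\ve$ satisfies \eqref{eq:w}.

Now let $\{v^\ve\}$ be bounded in $H^1(\Omega)$. By \eqref{eq:w} and the first identity in \eqref{eq:parts},
\[
\int_\Omega\varphi\,q_k\,v^\ve e_k^\ve\,dx
=\int_\Omega v^\ve\nabla w^\ve\,dx+o(1)
=-\int_\Omega w^\ve\nabla v^\ve\,dx+o(1)\to0 .
\]
As $\varphi$ is arbitrary and $\{q_kv^\ve e_k^\ve\}$ is bounded in $L^2(\Omega)^d$, this sequence tends weakly to zero. Taking its dot product with the bounded field $q_k/|q_k|^2$ gives \eqref{eq:RL}.
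\end{proof}

Take $v^\ve=1$ in \eqref{eq:RL}. Since $|e_k^\ve|=1$ and $L^2(\Omega)$ is dense in $L^1(\Omega)$, we obtain
\begin{equation}\label{eq:orth}
\int_\Omega f\,e_k^\ve\,dx\to0\qquad\text{for }f\in L^1(\Omega)\text{ and }k\ne0 .
\end{equation}
This allows us to test l-t-s convergence one frequency at a time.

\begin{lemma}\label{lem:Bessel}
Let $\|v^\ve\|_{L^2(\Omega)}\le M$, and suppose that $v^\ve e_{-k}^\ve\wto v_k$ weakly in $L^2(\Omega)$ for every $k\in\Z^d$. Then $\sum_k\|v_k\|_{L^2(\Omega)}^2\le M^2$, and $\{v^\ve\}$ converges l-t-s to the function $v$ given by
\[
\tilde v(x,z)=\sum_{k\in\Z^d}v_k(x)\,e_k(z).
\]
\end{lemma}

\begin{proof}
For a finite set $F\subset\Z^d$ put $p^\ve=\sum_{k\in F}v_ke_k^\ve$ and $S=\sum_{k\in F}\|v_k\|^2_{L^2(\Omega)}$. The hypothesis and \eqref{eq:orth} give, respectively,
\[
\int_\Omega v^\ve\,\overline{p^\ve}\,dx\to S,
\qquad
\|p^\ve\|^2_{L^2(\Omega)}=\sum_{k,l\in F}\int_\Omega v_k\overline{v_l}\,e_{k-l}^\ve\,dx\to S .
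\]
By the Cauchy--Schwarz inequality $S\le M\sqrt S$, that is, $S\le M^2$. Hence the orthogonal series defining $\tilde v$ converges in $L^2(\Omega\times Y)$, and its sum has norm at most $M$.

For $\tilde\psi(x,z)=f(x)e_{-k}(z)$ with $f\in L^2(\Omega)$, relation \eqref{eq:lts} is exactly the hypothesis. Such functions span a dense subspace of $L^2(\Omega;C_\per(Y))$, because simple functions with values in $C_\per(Y)$ are dense in that space and trigonometric polynomials are dense in $C_\per(Y)$. By \eqref{eq:bound} and the bound on $\tilde v$, each integral in \eqref{eq:lts} has modulus at most $M\|\tilde\psi\|_{L^2(\Omega;C_\per(Y))}$, for every $\ve$. Therefore \eqref{eq:lts} extends to all $\psi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:L2}]
If $\{v^\ve\}$ is bounded in $L^2(\Omega)$, then so is each of the countably many sequences $\{v^\ve e_{-k}^\ve\}$. Choose a diagonal subsequence along which all of them converge weakly, and apply Lemma~\ref{lem:Bessel}.
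\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H1}]
The sequence $\{u^\ve\}$ is bounded in $H^1(\Omega)$. Thus $u^\ve e_{-k}^\ve$ tends weakly to $u$ for $k=0$ and, by \eqref{eq:RL}, to zero for $k\ne0$. Lemma~\ref{lem:Bessel} gives the first assertion.

Pass to a diagonal subsequence such that $e_{-k}^\ve\nabla u^\ve\wto\xi_k$ in $L^2(\Omega)^d$ for every $k$. Then $\xi_0=\nabla u$. By Lemma~\ref{lem:Bessel}, $\sum_k\|\xi_k\|^2_{L^2(\Omega)}<\infty$, and $\{\nabla u^\ve\}$ converges l-t-s to the field $\xi$ with $\tilde\xi=\sum_k\xi_ke_k$.

Fix $k\ne0$ and $\varphi\in C_0^\infty(\Omega)$, and let $w^\ve$ be given by Lemma~\ref{lem:wave} for the frequency $-k$. The second identity in \eqref{eq:parts}, together with \eqref{eq:w} and $q_{-k}=-q_k$, yields
\[
0=\lim_{\ve\to0}\int_\Omega(\partial_jw^\ve\,\partial_lu^\ve-\partial_lw^\ve\,\partial_ju^\ve)\,dx
=-\int_\Omega\varphi\,(q_{k,j}\,\xi_{k,l}-q_{k,l}\,\xi_{k,j})\,dx
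\]
for $1\le j,l\le d$. Hence $q_{k,j}\xi_{k,l}=q_{k,l}\xi_{k,j}$ a.e.\ in $\Omega$. Multiplying by $q_{k,j}$ and summing over $j$, we find
\[
\xi_k=i\,c_k\,q_k,\qquad\text{where}\quad c_k=-i\,\frac{q_k\cdot\xi_k}{|q_k|^2}.
\]
By \eqref{eq:q} we have $|k|\,|c_k|\le C_0|\xi_k|$, so the orthogonal series
\[
\tilde u_1(x,z)=\sum_{k\ne0}c_k(x)\,e_k(z)
\]
converges in $L^2(\Omega;H^1_\per(Y))$. Its sum has zero mean in $z$. Since $D_x^{-T}\nabla_ze_k=i\,q_ke_k$,
\[
D_x^{-T}\nabla_z\tilde u_1=\sum_{k\ne0}\xi_ke_k=\tilde\xi-\nabla u .
\]
This is the identity $\xi=\nabla u+\nabla_yu_1$.
\end{proof}

\begin{rem*}
For real-valued sequences we have $v_{-k}=\overline{v_k}$ and $c_{-k}=\overline{c_k}$, so the limits $v$ and $u_1$ are real.
\end{rem*}

\section{Homogenization of the plywood structure}\label{sec:hom}

We return to problem \eqref{eq:micro}. Let $D_x=Q(x_3)$, and let $\Omega_n^\ve$ be those cubes of the grid $\ve^r\Z^3$ that meet $\Omega$. For a cube in the $m$-th slab choose $x_n^\ve$ with third coordinate $t_m^\ve$, and take $\tilde x_n^\ve=0$. Then $E^\ve=\tilde A(\theta^\ve)$.

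For $\omega\in H^1_\per(Y)^3$ write $\mathcal E_x\omega=\sym((\nabla_z\omega)D_x^{-1})$, where $\nabla_z\omega$ is the Jacobian matrix. For $b\in\mathbb C^3$ we have
\begin{equation}\label{eq:symbol}
\mathcal E_x(b\,e_k)=i\sym(b\otimes q_k)\,e_k,\qquad|\sym(b\otimes q_k)|^2\ge\tfrac12|b|^2|q_k|^2 .
\end{equation}
By Parseval's identity and \eqref{eq:q}, the norm $\|\mathcal E_x\omega\|_{L^2(Y)}$ is equivalent to $\|\nabla_z\omega\|_{L^2(Y)}$, uniformly in $x\in K$. So for each symmetric matrix $\zeta$ the Lax--Milgram theorem gives a unique $\omega_\zeta(x,\cdot)\in H^1_\per(Y)^3$ with zero mean such that
\begin{equation}\label{eq:cell}
\int_Y\tilde A(\zeta+\mathcal E_x\omega_\zeta):\mathcal E_x\omega\,dz=0\qquad\text{for all }\omega\in H^1_\per(Y)^3,
\end{equation}
and this solution depends continuously on $x$. Define
\[
A^{\hom}(x)\zeta=\int_Y\tilde A(\zeta+\mathcal E_x\omega_\zeta)\,dz .
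\]
Taking $\omega=\omega_\zeta$ in \eqref{eq:cell}, and noting that $\mathcal E_x\omega_\zeta$ has zero mean, we get $A^{\hom}\zeta:\zeta\ge\alpha|\zeta|^2$. Since $\tilde A$ does not depend on $z_1$, neither does $\omega_\zeta$, by uniqueness. The cell problem is therefore two-dimensional, as in \cite{P13}.

\begin{theorem}[\cite{P13}]\label{thm:hom}
The solutions of \eqref{eq:micro} converge weakly in $H^1(\Omega)^3$ to the unique weak solution of
\begin{equation}\label{eq:macro}
-\dv(A^{\hom}\nabla^su)=G\quad\text{in }\Omega,\qquad u-g\in H^1_0(\Omega)^3 .
\end{equation}
\end{theorem}

\begin{proof}
By Korn's inequality in $H^1_0(\Omega)^3$ and the Lax--Milgram theorem, \eqref{eq:micro} and \eqref{eq:macro} are uniquely solvable and $\{u^\ve\}$ is bounded in $H^1(\Omega)^3$. It suffices to identify the weak limit $u$ of an arbitrary weakly convergent subsequence. Clearly $u-g\in H^1_0(\Omega)^3$. Extract a further subsequence as in Theorem~\ref{thm:H1} and put
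\[
\sigma^\ve=E^\ve\nabla^su^\ve,\qquad
\tilde\sigma=\tilde A(\nabla^su+\mathcal E_x\tilde u_1),\qquad
\sigma_k=\int_Y\tilde\sigma\,e_{-k}\,dz .
\]
We claim that
\begin{equation}\label{eq:stress}
\int_\Omega f\,\sigma^\ve e_{-k}^\ve\,dx\to\int_\Omega f\,\sigma_k\,dx\qquad\text{for }f\in L^\infty(\Omega),\ k\in\Z^3 .
\end{equation}
If $\tilde A$ is replaced by a continuous periodic tensor $B$, this follows from Definition~\ref{def:lts}. Since $\tilde A$ is bounded and locally constant away from the surface of the cylinders, we can choose $B$ and $\beta\in C_\per(Y)$ with $|\tilde A-B|\le\beta$ everywhere and with $\|\beta\|_{L^2(Y)}$ as small as we please. The replacement changes the two sides of \eqref{eq:stress} by at most $C\|\beta(\theta^\ve)\|_{L^2(\Omega)}$ and $C\|\beta\|_{L^2(Y)}$, with $C$ independent of $\ve$ and $B$. Theorem~\ref{thm:H1} for the constant sequence $1$, tested with $\beta^2$, gives $\|\beta(\theta^\ve)\|^2_{L^2(\Omega)}\to|\Omega|\,\|\beta\|^2_{L^2(Y)}$. This proves the claim.

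The weak form of \eqref{eq:micro} reads $\int_\Omega\sigma^\ve\nabla w\,dx=\int_\Omega Gw\,dx$ for all scalar $w\in H^1_0(\Omega)$. Taking $w\in C_0^\infty(\Omega)$ and using \eqref{eq:stress} with $k=0$, we obtain $-\dv\sigma_0=G$. Taking for $w$ the functions of Lemma~\ref{lem:wave} with frequency $-k\ne0$, we obtain $\int_\Omega\varphi\,\sigma_kq_k\,dx=0$ for all $\varphi\in C_0^\infty(\Omega)$. Thus, for a.e.\ $x$, we have $\sigma_kq_k=0$ for all $k\neq0$. By \eqref{eq:symbol} and the density of trigonometric polynomials in $H^1_\per(Y)$, this means that $\tilde u_1(x,\cdot)$ solves \eqref{eq:cell} with $\zeta=\nabla^su(x)$. Hence $\sigma_0=A^{\hom}\nabla^su$, and $u$ solves \eqref{eq:macro}.
\end{proof}

\section{Conclusion}

The compactness theory of locally-periodic two-scale convergence follows from one fact: up to an error that vanishes in $L^2(\Omega)$, each field $\varphi\,q_ke_k^\ve$ is the gradient of a small function in $H^1_0(\Omega)$. The first identity in \eqref{eq:parts} then gives the orthogonality of the waves, the second gives the structure of the limit of the gradients, and the differential equation gives the cell problem.

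The proof also shows what is required of the geometry. In Lemma~\ref{lem:wave} the cubes may be replaced by any finite family of disjoint open subsets of $K$ that covers $\Omega$ up to a null set, provided that two conditions hold. The largest diameter of the sets must tend to zero, and so must the total volume of their boundary layers of width $\ve$. Theorems~\ref{thm:L2} and~\ref{thm:H1} therefore hold, with the same proof, for patches of unequal sizes and shapes.

\begin{thebibliography}{99}

\bibitem{Alexandre} R.~Alexandre, \emph{Homogenisation and $\theta$--$2$ convergence}, Proc. Roy. Soc. Edinburgh Sect. A 127 (1997), 441--455.

\bibitem{Allaire} G.~Allaire, \emph{Homogenization and two-scale convergence}, SIAM J. Math. Anal. 23 (1992), 1482--1518.

\bibitem{Briane93} M.~Briane, \emph{Three models of non periodic fibrous materials obtained by homogenization}, RAIRO Mod\'el. Math. Anal. Num\'er. 27 (1993), 759--775.

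\bibitem{Briane94} M.~Briane, \emph{Homogenization of a non-periodic material}, J. Math. Pures Appl. 73 (1994), 47--66.

\bibitem{FFV} R.~Ferreira, I.~Fonseca and R.~Venkatraman, \emph{Homogenization of quasi-crystalline functionals via two-scale-cut-and-project convergence}, arXiv:2005.13356.

\bibitem{JKO} V.~V.~Jikov, S.~M.~Kozlov and O.~A.~Oleinik, \emph{Homogenization of Differential Operators and Integral Functionals}, Springer, Berlin, 1994.

\bibitem{MT} M.~L.~Mascarenhas and A.-M.~Toader, \emph{Scale convergence in homogenization}, Numer. Funct. Anal. Optim. 22 (2001), 127--158.

\bibitem{Murat} F.~Murat, \emph{Compacit\'e par compensation}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4) 5 (1978), 489--507.

\bibitem{Nguetseng} G.~Nguetseng, \emph{A general convergence result for a functional related to the theory of homogenization}, SIAM J. Math. Anal. 20 (1989), 608--623.

\bibitem{P13} M.~Ptashnyk, \emph{Two-scale convergence for locally periodic microstructures and homogenization of plywood structures}, Multiscale Model. Simul. 11 (2013), 92--117; arXiv:1105.0349.

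\bibitem{P15} M.~Ptashnyk, \emph{Locally periodic unfolding method and two-scale convergence on surfaces of locally periodic microstructures}, Multiscale Model. Simul. 13 (2015), 1061--1105; arXiv:1407.3821.

\bibitem{P26} M.~Ptashnyk, \emph{Locally periodic homogenization of multiscale models for plant tissue biomechanics}, arXiv:2606.20939.

\bibitem{Seguin} B.~Seguin, \emph{On the homogenization of a new class of locally periodic microstructures in linear elasticity with residual stress}, arXiv:1606.03404.

\bibitem{Visintin} A.~Visintin, \emph{Two-scale div-curl lemma}, Ann. Scuola Norm. Sup. Pisa Cl. Sci. (5) 6 (2007), 291--321.

\bibitem{Wellander} N.~Wellander, \emph{The two-scale Fourier transform approach to homogenization; periodic homogenization in Fourier space}, Asymptot. Anal. 62 (2009), 1--40.

\end{thebibliography}

\end{document}
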